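\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Gelfand--Tsetlin bases for arbitrary highest weights]
{Gelfand--Tsetlin bases for representations\\[0.2em]
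of finite W-algebras with arbitrary highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Futorny, Molev and Ovsienko found bases of Gelfand--Tsetlin type for the
finite-dimensional irreducible representations of finite $W$-algebras
of type $A$ with generic highest weights. We construct such bases, and
calculate the action of the generators, for all Verma modules and all
irreducible highest weight representations. If no three columns of a
dominant highest weight are congruent modulo $\ZZ$, we obtain a purely
combinatorial basis and closed formulas. In general, the calculation of
the matrix elements is $\#\mathrm P$-hard, whichever basis of generalized
Gelfand--Tsetlin eigenvectors is chosen.
\end{abstract}

\maketitle

\section{Introduction}

The finite $W$-algebra $W(\pi)$ attached to a pyramid $\pi$ with $n$ rows
was presented by Brundan and Kleshchev~\cite{bk:sy} as a quotient of a
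shifted Yangian. In \cite{bk:rs} they classified its finite-dimensional
irreducible representations and constructed all of them for $n=2$.
For any $n$, Futorny, Molev and Ovsienko~\cite{fmo:gt} produced bases of
Gelfand--Tsetlin type, building on the work of Nazarov and
Tarasov~\cite{nt:ry}. Their theorem requires a {\it generality
condition\/}: parameters of the highest weight in different columns of
$\pi$ must not differ by an integer. It was extended to the relation
modules by Futorny, Ramirez and Zhang~\cite{frz:rm}. In all these
bases the Gelfand--Tsetlin subalgebra acts diagonally, which is
impossible for a general irreducible representation. Explicit modules
with a non-diagonalizable action were constructed in
\cite{emv:cg, fgrz:gt}, but they are reducible in general. The irreducible
highest weight representations themselves were described through
intersection cohomology by Nakajima~\cite{n:hq}, following \cite{bffr:fa},
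and through diagram algebras in \cite{ktwwy:co}. For quantum loop
algebras, Negu\c{t}~\cite{ne:co} realized the simple modules as quotients
of shuffle algebras. As far as we know, these descriptions have not led
to bases labelled by patterns.

In this paper we drop the generality condition, as well as the assumption
of finite dimension. We replace the values of the lowering operators in
\cite{fmo:gt} by residues. This gives a basis of generalized eigenvectors
for the Gelfand--Tsetlin subalgebra in every Verma module
(Theorem~\ref{thm:verma}). The vectors labelled by {\it admissible\/}
patterns form a basis of the irreducible quotient
(Theorem~\ref{thm:basis}), and the generators act by finite formulas
(Theorem~\ref{thm:action}). Admissibility depends only on the inequalities
between the entries of a pattern. However, it is defined through the
pivot columns of an explicit integer matrix, and the matrix elements
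are sums rather than products.

It is therefore natural to ask for a closed answer like that of
\cite{fmo:gt}. We give one for all finite-dimensional irreducible
representations with at most two columns in each coset of $\ZZ$
(Theorem~\ref{thm:two}); the generality condition allows only one.
We then show that no efficiently computable answer exists for all highest
weights, unless all problems in $\#\mathrm P$ can be solved in polynomial
time. This holds already for two-dimensional generalized eigenspaces in
finite-dimensional representations of the Yangians, and for any choice of
bases in them (Corollary~\ref{cor:hard}). The examples have an unbounded
number of columns; we do not know whether closed formulas exist for three.

Several of our tools have predecessors. The lattice dual to symmetric
polynomials is a version of the construction in \cite{emv:cg} and an
algebraic counterpart of the equivariant homology in \cite{n:hq}.
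Triangular bases were obtained from deformed seminormal forms of Hecke
algebras by Hu and Mathas~\cite{hm:sf}. The loops and arcs of
Section~\ref{sec:two} are those of the Temperley--Lieb immanants
\cite{rs:tl}, and the formulas there are analogous to the level two
constructions of Huerfano and Khovanov~\cite{hk:cl} and
Brundan~\cite{b:of}. The idea of placing an intersection number inside a
contravariant form, used in Section~\ref{sec:hard}, is due to
Williamson~\cite{w:sc}.

\section{Finite $W$-algebras and deformed representations}

Let $\pi=(p_1,\dots,p_n)$ with $1\le p_1\le\dots\le p_n$. We identify $\pi$
with its set of {\it bricks\/} $\al=(i,k)$, $1\le k\le p_i$, ordered
lexicographically. Here $i=i(\al)$ is the row of $\al$ and $k$ is its
column. The first $r$ rows form the pyramid $\pi_r$, and $\pi_0$ is empty.
The algebra $W(\pi)$ is generated by the coefficients of the polynomials
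$A_r(u)$, $1\le r\le n$, and $B_r(u),C_r(u)$, $1\le r<n$, defined in
\cite[Section~2]{fmo:gt}. The $A_r(u)$ are monic, and their coefficients
generate the commutative {\it Gelfand--Tsetlin subalgebra}.

For $a,b\in\CC$ we write $a\le b$ if $b-a$ is a nonnegative integer, and
we let $-\infty<a$ for all $a$. Given complex numbers
$l=(l_\al)_{\al\in\pi}$, the {\it Verma module\/} $M(l)$ is the universal
module generated by a vector $\ze$ with
\[
B_r(u)\,\ze=0,\qquad A_r(u)\,\ze=\prod_{\al\in\pi_r}(u+l_\al)\,\ze .
\]
Its irreducible quotient is denoted by $L(l)$. In the notation of
\cite{fmo:gt}, we have $l_{(i,k)}=\lambda_i^{(k)}-i+1$. We need two results
of \cite[Section~6.1 and Theorem~7.9]{bk:rs}. First, if $A_r,B_r,C_r$ are
given the degrees $0,-1,1$, then $M(l)$ has the Hilbert series
\begin{equation}\label{hilb}
\prod_{i<j}(1-q^{j-i})^{-p_i}.
\end{equation}
Second, the finite-dimensional irreducible representations are exactly the
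$L(l)$ with $l$ {\it dominant\/}, which means that
$l_{(i,k)}>l_{(i+1,k)}$ for all $(i,k)\in\pi_{n-1}$.

Fix an arbitrary $l$. A {\it pattern\/} is an array $\La=(\La_{r\al})$,
where $1\le r\le n$ and $\al\in\pi_r$, such that
\[
\La_{n\al}=l_\al\qquad\text{and}\qquad \La_{r\al}\le\La_{r+1,\al}.
\]
We set $\La_{r\al}=-\infty$ for $r<i(\al)$. A pattern is
{\it interlacing\/} if $\La_{r,(i,k)}>\La_{r+1,(i+1,k)}$ for all $r<n$ and
$(i,k)\in\pi_r$. The {\it content\/} of $\La$ is the sequence of its rows,
regarded as multisets. Let $P_\ga$ be the finite set of patterns of
content $\ga$. For a module $V$, let $V_\ga$ be the generalized eigenspace
where each $A_r(u)$ has the eigenvalue $\prod_{\al\in\pi_r}(u+\La_{r\al})$,
$\La\in P_\ga$. The pattern $\La^0$ with $\La^0_{r\al}=l_\al$ is the only
one of its content $\ga^0$.

Consider the formulas
\begin{equation}\label{gt}
\begin{aligned}
A_r(u)\,\xi_\La&=\prod_{\al\in\pi_r}(u+y_{r\al})\ \xi_\La,\\
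B_r(u)\,\xi_\La&=-\sum_{\al\in\pi_r}\
\prod_{\be\in\pi_{r+1}}(y_{r+1,\be}-y_{r\al})
\prod_{\be\in\pi_r\setminus\{\al\}}\frac{u+y_{r\be}}{y_{r\be}-y_{r\al}}
\ \xi_{\La+\de_{r\al}},\\
C_r(u)\,\xi_\La&=\sum_{\al\in\pi_r}\
\prod_{\be\in\pi_{r-1}}(y_{r-1,\be}-y_{r\al})
\prod_{\be\in\pi_r\setminus\{\al\}}\frac{u+y_{r\be}}{y_{r\be}-y_{r\al}}
\ \xi_{\La-\de_{r\al}},
\end{aligned}
\end{equation}
where $\pm\de_{r\al}$ changes the entry $\La_{r\al}$ by $\pm1$.
The main result of \cite[Theorems~3.3 and~4.1]{fmo:gt} is the following.
If $l$ is dominant and satisfies the generality condition, then $L(l)$ has
a basis $\xi_\La$ labelled by the interlacing patterns, on which the
generators act by \eqref{gt} with $y_{r\al}=\La_{r\al}$, all other
$\xi_\La$ being zero.

Let $R=\CC[[\ve_\al\mid\al\in\pi]]$, with the maximal ideal $\mm$ and the
field of fractions $K$. From now on we put
\[
y_{r\al}=\La_{r\al}+\ve_\al ,
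\]
and we let $\Vc$ be the $K$-space with a basis $\xi_\La$ labelled by all
patterns. Then \eqref{gt} makes $\Vc$ a $W(\pi)$-module; cf.\ \cite{bffr:fa}.
Indeed, the coefficient of $\xi_{\La\pm\de_{r\al}}$ vanishes if
$\La\pm\de_{r\al}$ is not a pattern. For fixed differences
$l_\al-\La_{r\al}$, a relation of $W(\pi)$ applied to $\xi_\La$ amounts to
identities between rational functions of the $l_\al+\ve_\al$. By the quoted
result they hold at the dominant weights which satisfy the generality
condition and have sufficiently large gaps in each column. These weights
are Zariski dense.

Put $I_{ra}(\La)=\{\al\in\pi_r\mid\La_{r\al}=a\}$. Let $\Oc_\ga$ be the
$R$-algebra of functions $P_\ga\to R$ generated, for all $r$ and $a$, by
the symmetric polynomials in the $\ve_\al$ with $\al\in I_{ra}(\La)$.
As a submodule of $R^{P_\ga}$ it is $\mm$-adically closed, so it contains
all power series symmetric in each of these groups of variables.
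Every $f\in\Oc_\ga$ satisfies
\begin{equation}\label{ch}
\prod_{\La\in P_\ga}\big(f-f(\La)\big)=0,
\end{equation}
and hence $f$ is invertible if its values are. For
$v=\sum c_\La\xi_\La$ write $(v,f)=\sum c_\La f(\La)$ and
$fv=\sum c_\La f(\La)\,\xi_\La$. Define
\[
\Mc_\ga=\Big\{v\in\sum_{\La\in P_\ga}K\xi_\La\ \Big|\
(v,\Oc_\ga)\subset R\Big\},\qquad \Mc=\bigoplus_\ga\Mc_\ga .
\]
We will use the polynomials $\chi_a(u)=\prod_{\al\in\pi}(u+a+\ve_\al)$,
$a\in\CC$, which are pairwise comaximal in $R[u]$.

\begin{lemma}\label{lem:stable}
The $R$-module $\Mc$ is stable under $W(\pi)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the algebra of polynomials over $R$ in indeterminates
$y_{r\al}$ which are symmetric in each row. Its restriction to a finite
union of sets $P_\ga$ is contained in $\prod\Oc_\ga$. To see that they are
equal, choose $g\in R[z]$ congruent to $(z-a)^k$ modulo $\chi_a(-z)$ and to
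$0$ modulo $\chi_b(-z)$ for all other entries $b$ which occur. Then
$\sum_\al g(y_{r\al})$ restricts to $\sum_{\al\in I_{ra}(\La)}\ve_\al^k$.
These functions generate each $\Oc_\ga$, and those with $k=0$ separate the
contents. Thus $\Mc=\{v\in\Vc\mid (v,\Sigma)\subset R\}$.

Let $X$ be one of the operators \eqref{gt} and $f\in\Sigma$. Then
$(Xv,f)=(v,f')$, where $f'$ is the right hand side of \eqref{gt} with
$\xi_\La$ and $\xi_{\La\pm\de_{r\al}}$ replaced by $f(y)$ and
$f(y\pm\de_{r\al})$. The function $f'$ is symmetric in each row, and its
product with the Vandermonde determinant of row $r$ is a polynomial.
Hence $f'\in\Sigma[u]$.
\end{proof}

For any pattern set $N(\La)=E(\La)/E(\La^0)$, where
\begin{equation}\label{euler}
E(\La)=\prod_{r=1}^{n-1}\
\prod_{\substack{\al\in\pi_r,\ \be\in\pi_{r+1}\\
\La_{r\be}<\La_{r\al}\le\La_{r+1,\be}}}(\ve_\be-\ve_\al).
\end{equation}

\begin{lemma}\label{lem:form}
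There is a symmetric bilinear form on $\Vc$ such that the $\xi_\La$ are
orthogonal, $B_r(u)$ is adjoint to $C_r(u)$, and
\[
\langle\xi_\La,\xi_\La\rangle=U_\ga(\La)\,N(\La),\qquad\La\in P_\ga,
\]
for some invertible elements $U_\ga\in\Oc_\ga$.
\end{lemma}

\begin{proof}
Put $s_r=\sum_{\al\in\pi_r}(l_\al-\La_{r\al})$ and
\[
H(\La)=\prod_{r=1}^{n-1}(-1)^{(|\pi_{r-1}|+1)s_r}\
\frac{\prod_{\al\in\pi_r,\,\be\in\pi_{r+1}}\Gamma(y_{r+1,\be}-y_{r\al}+1)}
{\prod_{\al<\be\text{ in }\pi_r}(y_{r\be}-y_{r\al})}\in K.
\]
If $\La$ and $\La-\de_{r\al}$ are patterns, then
\[
\frac{H(\La-\de_{r\al})}{H(\La)}=
-\frac{\prod_{\be}(y_{r+1,\be}-y_{r\al}+1)}{\prod_{\be}(y_{r-1,\be}-y_{r\al})}
\ \prod_{\be\ne\al}\frac{y_{r\be}-y_{r\al}}{y_{r\be}-y_{r\al}+1}.
\]
By \eqref{gt}, this is the adjointness condition for the diagonal form with
the values $H(\La)$.

The function $\Gamma(c+1+z)$ is an invertible power series in $z$, unless
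$c$ is a negative integer, when it is such a series divided by $z$. So, up
to a unit of $\Oc_\ga$, the $r$-th numerator of $H(\La)$ is the product of
the $(\ve_\be-\ve_\al)^{-1}$ with $\La_{r+1,\be}<\La_{r\al}$. Now divide the
$r$-th denominator by the product of the $\ve_\be-\ve_\al$ over $\al<\be$ in
$\pi_r$ with $l_\al-l_\be\in\ZZ$. Up to a unit of $\Oc_\ga$, we get the
product of the $(\ve_\be-\ve_\al)^{-1}$ over all $\al,\be\in\pi_r$ with
$\La_{r\be}<\La_{r\al}$. Finally, multiply the resulting fraction by all
$\ve_\be-\ve_\al$ with $\al\in\pi_r$, $i(\be)=r+1$ and $l_\al-l_\be\in\ZZ$.
This gives the $r$-th factor of \eqref{euler}. The extra factors do not
depend on $\La$, so a constant multiple of the form has the required values.
\end{proof}

\section{Construction of basis vectors}

We order the patterns totally as follows. For $\Om\ne\La$ take the largest
$r$ such that their $r$-th rows differ, and the least $\al$ with
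$\Om_{r\al}\ne\La_{r\al}$. Then $\Om\prec\La$ if $\Om_{r\al}>\La_{r\al}$.
An {\it inversion\/} of $\La$ is a triple $(r,\al,\be)$ such that $r<n$,
$\al<\be$ are in $\pi_r$, and
\[
\La_{r\al}<\La_{r\be}\le\La_{r+1,\al}.
\]
Let $D(\La)$ be the product of the $\ve_\be-\ve_\al$ over all inversions. Set
\[
J_{ra}(\La)=\{\al\in\pi_r\mid\La_{r\al}\le a\le\La_{r+1,\al}\},
\]
and for $\La,\Om\in P_\ga$ define
\begin{equation}\label{schur}
f_\La(\Om)=\prod_{r=1}^{n-1}\prod_a\
\frac{\det\Big[\prod_{\al\in J_{ra}(\La),\ \al<\be}(\ve_\mu-\ve_\al)
\Big]_{\mu\in I_{ra}(\Om),\ \be\in I_{ra}(\La)}}
{\prod_{\mu<\nu\text{ in }I_{ra}(\Om)}(\ve_\nu-\ve_\mu)},
\end{equation}
where $a$ runs over the distinct entries of row $r$. Each factor is a
factorial Schur polynomial in the $\ve_\mu$ with $\mu\in I_{ra}(\Om)$, so
that $f_\La\in\Oc_\ga$.

\begin{lemma}\label{lem:f}
We have $f_\La(\La)=D(\La)$, and $f_\La(\Om)=0$ for $\Om\prec\La$.
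\end{lemma}

\begin{proof}
For $\Om=\La$ the matrices in \eqref{schur} are triangular. The denominators
cancel the factors of their diagonal entries with $\al\in I_{ra}(\La)$, and
$D(\La)$ remains. If $\Om\prec\La$, take $r$ and $\al$ as in the definition
of the order, and let $a=\Om_{r\al}$. Then
$\al\in J_{ra}(\La)\setminus I_{ra}(\La)$. The sets $I_{ra}(\Om)$ and
$I_{ra}(\La)$ have the same elements less than $\al$, say $j$ of them.
The $j+1$ rows with $\mu\le\al$ vanish outside the $j$ columns with
$\be<\al$, and so the determinant is zero.
\end{proof}

For $\al=(i,k)$ put $g_{i\al}(u)=\prod_{m<k}(u+l_{(i,m)})$, and
$g_{r\al}(u)=1$ for $r>i$. The graded components of $M(l)$ are
finite-dimensional, so $A_r(u)^{-1}$ acts on each of them as a rational
function of $u$. Introduce the operators
\[
F_{r\al}(a)=\operatorname*{Res}_{u=-a}\ g_{r\al}(u)\,C_r(u)\,A_r(u)^{-1}
\]
and their products
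\[
F^{\La}_{r\al}=F_{r\al}(\La_{r\al}+1)\dots F_{r\al}(l_\al-1)\,F_{r\al}(l_\al),
\]
which are empty if $\La_{r\al}=l_\al$. With each pattern we associate the
vector
\begin{equation}\label{zeta}
\ze_\La=\prod_{\al\in\pi_{n-1}}^{\longrightarrow}
\Big(F^\La_{n-1,\al}\,F^\La_{n-2,\al}\dots F^\La_{i(\al),\al}\Big)\,\ze,
\end{equation}
where the factors with the largest $\al$ act first.

These vectors have deformations in $\Vc$. Let $\wt g_{r\al}$ be obtained
from $g_{r\al}$ by the substitution $l_\be\mapsto l_\be+\ve_\be$, and set
\begin{equation}\label{ftilde}
\wt F_{r\al}(a)\,\xi_\Om=\sum_{\be\in I_{ra}(\Om)}\wt g_{r\al}(-y_{r\be})\,
\frac{\prod_{\mu\in\pi_{r-1}}(y_{r-1,\mu}-y_{r\be})}
{\prod_{\mu\in\pi_r\setminus\{\be\}}(y_{r\mu}-y_{r\be})}\ \xi_{\Om-\de_{r\be}},
\end{equation}
where $y$ now refers to $\Om$. Define $\wt\ze_\La$ by \eqref{zeta} with
$\wt F$ and $\xi_{\La^0}$ in place of $F$ and $\ze$.

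For a fixed content $\ga$, choose $\widehat g\in R[u]$ congruent to
$\wt g_{r\al}$ modulo $\chi_a$, and to $0$ modulo $\chi_b$ for the other
entries $b$ of row $r$. Summing the residues, we see that the element
\begin{equation}\label{coef}
\text{the coefficient of $u^{-1}$ in }\ \widehat g(u)\,C_r(u)\,A_r(u)^{-1}
\end{equation}
of $W(\pi)\otimes R$ acts on $\Mc_\ga$ as $\wt F_{r\al}(a)$. Therefore
$\wt\ze_\La\in\Mc_\ga$ for $\La\in P_\ga$, by Lemma~\ref{lem:stable}.

\begin{lemma}\label{lem:lead}
For some unit $c$ of $R$ we have
\[
\wt\ze_\La\in c\,D(\La)^{-1}\xi_\La+\sum_{\Om\prec\La}K\xi_\Om .
\]
\end{lemma}

\begin{proof}
Say that the $\be$-term of \eqref{ftilde} moves the brick $\be$. We claim
that in the expansion of $\wt\ze_\La$ a factor $\wt F_{r\al}(a)$ only moves
bricks $\be\ge\al$. By induction, no brick $\be<\al$ has been moved when
this factor is applied. If $i(\be)<r$, then $y_{r-1,\be}=y_{r\be}$.
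Otherwise $i(\be)=i(\al)=r$ and $\wt g_{r\al}(-y_{r\be})=0$. In both cases
the $\be$-term vanishes, as claimed.

Consider a term $\xi_\Om$ of the expansion in which some factor
$\wt F_{r\al}(a)$ moves a brick other than $\al$. Choose the largest such
$r$, and then the least such $\al$. The rows above $r$ and the entries
of row $r$ preceding $\al$ are the same in $\Om$ and $\La$, while
$\Om_{r\al}>\La_{r\al}$. Thus $\Om\prec\La$.

In the remaining term every factor moves its own brick. In the coefficient
\eqref{ftilde} with $\be=\al$, the factors with $\mu<\al$ and the value of
$\wt g_{r\al}$ cancel out. The factor with $\mu=\al$, if present, is a unit
because $\La_{r-1,\al}<a$. The bricks $\mu>\al$ already have their final
entries. Among all the operators labelled by $\al$, an entry $\La_{r\mu}$
with $r<n$ thus contributes the non-unit $\ve_\mu-\ve_\al$ to a denominator
if $\La_{r\al}<\La_{r\mu}\le l_\al$, and to a numerator if
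$\La_{r+1,\al}<\La_{r\mu}\le l_\al$. The product of these contributions is
$D(\La)^{-1}$.
\end{proof}

By Lemma~\ref{lem:f}, the matrix $[f_\La(\Om)]$ has the inverse with entries
\[
\Psi_{\Om\La}=\sum_{\Om=\La_0\prec\dots\prec\La_k=\La}(-1)^k\,
\frac{f_{\La_0}(\La_1)\dots f_{\La_{k-1}}(\La_k)}{D(\La_0)\dots D(\La_k)},
\]
summed over chains in $P_\ga$. The vectors
$\wt\eta_\La=\sum_\Om\Psi_{\Om\La}\,\xi_\Om$ satisfy
$(\wt\eta_\La,f_{\La'})=\de_{\La\La'}$.

\begin{thm}\label{thm:verma}
For any $l$, the vectors $\ze_\La$ form a basis of $M(l)$, and
$\ze_\La\in M(l)_\ga$ for $\La\in P_\ga$. Moreover,
$M(l)\cong\Mc/\mm\Mc$, and both $\{\wt\ze_\La\}$ and $\{\wt\eta_\La\}$ are
$R$-bases of $\Mc$, related by a triangular matrix.
\end{thm}

\begin{proof}
The matrix $[(\wt\ze_\La,f_{\La'})]$ with $\La,\La'\in P_\ga$ has entries in
$R$. By Lemmas~\ref{lem:f} and \ref{lem:lead} it is triangular with units
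on the diagonal. It expresses the $\wt\ze_\La$ through the $\wt\eta_\La$,
and so $\wt\eta_\La\in\Mc_\ga$. Any $v\in\Mc_\ga$ equals
$\sum(v,f_\La)\,\wt\eta_\La$, which proves the statement about $R$-bases.

By \eqref{coef}, the module $\Mc/\mm\Mc$ is generated by the image of
$\xi_{\La^0}$, and hence it is a quotient of $M(l)$. A pattern is given by
arbitrary nonnegative integers $k_{j\al}=\La_{j\al}-\La_{j-1,\al}$ with
$j>i(\al)$, and $\xi_\La$ has the degree $\sum(j-i(\al))\,k_{j\al}$.
So the Hilbert series of the quotient is \eqref{hilb}, and it equals $M(l)$.
By \eqref{ch}, the image of $\Mc_\ga$ is $M(l)_\ga$. Finally,
$A_r(u)^{-1}\prod_b\chi_b(u)$ acts on $\Mc_\ga$ as an element of
$\Oc_\ga[u]$. The poles of $A_r(u)^{-1}$ on $M(l)_\ga$ thus have order at
most $|\pi|$, and \eqref{coef} reduces to $F_{r\al}(a)$ modulo $\mm$.
Hence $\wt\ze_\La$ reduces to $\ze_\La$.
\end{proof}

Let $\eta_\La$ be the image of $\wt\eta_\La$ in $M(l)$. We keep the symbols
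$\ze_\La$ and $\eta_\La$ for the images in $L(l)$. Define the symmetric
matrix $G^\ga$ by
\begin{equation}\label{gram}
G^\ga_{\La\La'}=\Big(\sum_{\Om\in P_\ga}N(\Om)\,\Psi_{\Om\La}\,
\Psi_{\Om\La'}\Big)\Big|_{\ve=0},\qquad\La,\La'\in P_\ga.
\end{equation}

\begin{lemma}\label{lem:gram}
The sum in \eqref{gram} is a polynomial with integer coefficients.
In the basis $\{\eta_\La\}$, the kernel of the map $M(l)_\ga\to L(l)_\ga$
is the kernel of $G^\ga$.
\end{lemma}

\begin{proof}
The form of Lemma~\ref{lem:form} takes values in $R$ on $\Mc$. Indeed, $\Mc$
is generated by $\xi_{\La^0}$, so by adjointness any value is an
$R$-combination of the values $\langle\xi_{\La^0},v\rangle$ with
$v\in\Mc_{\ga^0}=R\xi_{\La^0}$. The radical of the induced form on $M(l)$
is a proper submodule. Every proper submodule is orthogonal to $\ze$, and
hence to all of $M(l)$. Thus the radical is the maximal submodule.

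The sum in \eqref{gram} equals
$\langle\wt\eta_\La,U_\ga^{-1}\wt\eta_{\La'}\rangle$. Since $U_\ga$ is a
self-adjoint automorphism of $\Mc_\ga$, the sum belongs to $R$ and the
second statement follows. The sum is also an integral polynomial divided by
a product of differences $\ve_\be-\ve_\al$. As it is regular at the origin,
it is an integral polynomial.
\end{proof}

Call $\La\in P_\ga$ {\it admissible\/} if the column $\La$ of $G^\ga$ is not
a linear combination of the columns $\Om\prec\La$. Let $S_\ga$ denote the
set of these patterns.

\begin{thm}\label{thm:basis}
For any highest weight $l$, the vectors $\ze_\La$ labelled by the admissible
patterns form a basis of $L(l)$, and so do the vectors $\eta_\La$.
In both cases the vectors with $\La\in S_\ga$ form a basis of $L(l)_\ga$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:gram}, $\La$ is admissible if and only if
$\eta_\La\in L(l)_\ga$ is not in the span of the preceding vectors
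$\eta_\Om$. The vectors with this property form a basis. By
Theorem~\ref{thm:verma}, the $\ze_\La$ and the $\eta_\La$ span the same
flag of subspaces.
\end{proof}

Note that $P_\ga$, its order and the matrix $G^\ga$ are determined by the
relations $\le$ among the entries of any one pattern in $P_\ga$. So for a
fixed $\pi$ the admissible patterns are described, for all $l$ at once, by
a finite Boolean combination of such relations.

The set $P_\ga$ can be found as follows. Say that bricks $\al,\be\in\pi_r$
with $l_\al-l_\be\in\ZZ$ {\it meet at level $r$\/} if the intervals
$[\La_{r-1,\al},\La_{r\al}]$ and $[\La_{r-1,\be},\La_{r\be}]$ intersect. If
they meet at levels $s<r$, then exchanging their entries in the rows
$s,\dots,r-1$ gives a pattern of the same content. We call this operation
a {\it switch\/}; its inverse is again a switch.

\begin{lemma}\label{lem:switch}
Any two patterns in $P_\ga$ are connected by switches.
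\end{lemma}

\begin{proof}
Let $(r,\al,\be)$ be an inversion of $\La$, so that $\al$ and $\be$ meet at
level $r+1$. Take the largest $s\le r$ with $\La_{s-1,\be}\le\La_{s\al}$;
the value $s=i(\be)$ has this property. Then $\La_{j\al}<\La_{j\be}$ for
$s\le j\le r$. Hence the bricks meet at level $s$, and the switch gives a
pattern preceding $\La$. So every pattern is connected to one without
inversions. The latter is unique in $P_\ga$. Indeed, going through $r$, and
then through $a$, in decreasing order, we find that $J_{ra}$ is determined
by the previous choices and that $I_{ra}$ consists of its smallest elements.
\end{proof}

Under the assumptions of \cite{fmo:gt}, no two bricks meet in an interlacing
pattern $\La$. Then $P_\ga=\{\La\}$ and $\wt\eta_\La=\xi_\La$, so that
Theorem~\ref{thm:basis} gives the basis of that paper.

\section{Action of the generators}

Let $X$ be any of the polynomials $A_r(u)$, $B_r(u)$, $C_r(u)$, and let
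$X_{\Om'\Om}$ be the coefficient of $\xi_{\Om'}$ in $X\xi_\Om$, as given
by \eqref{gt}. We write $Y[S,T]$ for the submatrix of a matrix $Y$ with the
row set $S$ and the column set $T$.

\begin{thm}\label{thm:action}
For $\La\in P_\ga$ and $\La'\in P_{\ga'}$, the coefficient of $\eta_{\La'}$
in $X\eta_\La\in M(l)$ equals
\begin{equation}\label{act}
\overline X_{\La'\La}=\Big(\sum_{\Om'\in P_{\ga'}}\ \sum_{\Om\in P_\ga}
f_{\La'}(\Om')\,X_{\Om'\Om}\,\Psi_{\Om\La}\Big)\Big|_{\ve=0},
\end{equation}
the sum being regular at $\ve=0$. In the basis $\{\eta_\La\}$ of $L(l)$, the
component $L(l)_\ga\to L(l)_{\ga'}$ of $X$ has the matrix
\[
G^{\ga'}[S_{\ga'},S_{\ga'}]^{-1}\ G^{\ga'}[S_{\ga'},P_{\ga'}]\
\overline X[P_{\ga'},S_\ga].
\]
\end{thm}

\begin{proof}
The sum in \eqref{act} is $(X\wt\eta_\La,f_{\La'})$. It lies in $R[u]$ by
Lemma~\ref{lem:stable}, and it is the coefficient of $\wt\eta_{\La'}$ in
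$X\wt\eta_\La$. Now omit the index $\ga'$. The set $S$ labels a basis of the
column space of $G$ and, by symmetry, a basis of the row space. Hence
$G[S,S]$ is invertible. The matrix $G[S,S]^{-1}G[S,P]$ has the same kernel
as $G$, and its columns labelled by $S$ form the identity matrix. By
Lemma~\ref{lem:gram}, it is the matrix of the projection
$M(l)_{\ga'}\to L(l)_{\ga'}$.
\end{proof}

The restrictions of $L(l)$ to the subalgebras
$W(\pi_1)\subset\dots\subset W(\pi_n)$ need not be semisimple, and the
branching rule takes the form of a filtration. Let $\La^{[r]}$ be the array
formed by the rows $r,\dots,n$ of $\La$. Such arrays are ordered in the same
way as patterns.

\begin{cor}\label{cor:branch}
For any such array $T$, the spans $L_{\preceq T}$ and $L_{\prec T}$ of the
basis vectors $\eta_\La\in L(l)$ with $\La^{[r]}\preceq T$ and
$\La^{[r]}\prec T$, respectively, are $W(\pi_r)$-submodules. The module
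$L_{\preceq T}/L_{\prec T}$ is a quotient of the Verma module over
$W(\pi_r)$ whose highest weight is the row $r$ of $T$.
\end{cor}

\begin{proof}
The generators of $W(\pi_r)$ do not change $\La^{[r]}$ in \eqref{gt}. Since
the matrices $[f_\La(\Om)]$ and $\Psi$ are triangular, the corresponding
spans in $M(l)$ are submodules. Their images in $L(l)$ are $L_{\preceq T}$
and $L_{\prec T}$, by the definition of admissibility. If
$\La^{[r]}=\Om^{[r]}=T$, then \eqref{schur} differs from the same expression
for $\pi_r$ by a nonzero factor depending only on $T$. Hence, on the
subquotient of $M(l)$, formula \eqref{act} becomes the formula for the
Verma module over $W(\pi_r)$.
\end{proof}

\section{Closed formulas for pairs of columns}\label{sec:two}

In this section $l$ is dominant, and each coset of $\ZZ$ in $\CC$ contains
the entries of at most two columns of $l$. All patterns are now assumed to
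be interlacing, and only their contents are considered.

Give each column a sign, so that two columns in one coset have opposite
signs, and specialize $\ve_\al$ to $\pm\ve$ accordingly. Let
$R'=\CC[[\ve^{1/2}]]$. For all but countably many complex values of $\ve$,
the weight $(l_\al+\ve_\al)$ satisfies the generality condition. So by
\cite{fmo:gt} the formulas \eqref{gt} define a representation $\Vc'$ over
the field of fractions of $R'$, with a basis labelled by the interlacing
patterns. For these patterns, each factor in \eqref{euler} involves two
different columns of one coset. Therefore the form of Lemma~\ref{lem:form}
specializes to $\Vc'$.

For each coset, consider the planar hexagonal lattice with the vertices
$v^\pm_{ra}$, where $1\le r\le n$ and $a$ is in the coset, and with the
directed edges
\[
v^-_{ra}\to v^+_{ra},\qquad v^+_{ra}\to v^-_{r,a+1},\qquad
v^+_{ra}\to v^-_{r+1,a}.
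\]
The last edge is denoted by $[r,a]$; for $r=n$ it is a half-edge. A pattern
$\La$ assigns to each brick $\al$ the directed path which comes from
$a=-\infty$ along the line $r=i(\al)$ and passes through all edges
$[r,\La_{r\al}]$. The interlacing conditions say that the paths of each
column are disjoint. The number of paths along an edge is $0$, $1$ or $2$,
and it depends only on the content $\ga$.

The edges with exactly one path are called {\it simple}. They form disjoint
curves, each of which is a closed {\it loop\/} or an {\it arc}. The ends of
the arcs are half-edges $[n,a]$ or rays going to $-\infty$, and the set of
ends depends only on $l$. We call $\ga$ {\it principal\/} if its arcs join
the ends in the same pairs as the arcs of $\ga^0$.

For a simple edge $e$ on the path of $\al$ put $t_e=\ve_\al=\pm\ve$. Along a
curve, $t_e$ changes sign exactly at the {\it merges\/}, where two simple
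edges enter a vertex, and at the {\it splits\/}, where two leave it.
Conversely, a choice of signs which obeys this rule and has the prescribed
values at the ends determines two families of disjoint paths, and so a
pattern. Hence the patterns of content $\ga$ correspond to independent
choices of one sign for each loop. Choose an edge $e$ on each loop $c$ and
put $t_c=t_e$. We regard $R'[t_c]/(t_c^2-\ve^2)$, with $c$ running over the
loops, as an algebra $\Ac'_\ga$ of functions on these patterns. At $\ve=0$
it becomes
\[
\Ac_\ga=\CC[\,t_c\mid c\text{ is a loop of }\ga\,]/(t_c^2).
\]

\begin{lemma}\label{lem:odd}
The number $k_c$ of merges on a loop $c$ is odd.
\end{lemma}

\begin{proof}
Draw the lattice with all edges pointing upwards. The merges and the splits
are the $k_c$ local maxima and the $k_c$ local minima of $c$. Paths enter
the interior of $c$, two at a time, exactly at the maxima with the interior
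above them. They leave it, two at a time, exactly at the minima with the
interior below them. So there are equally many of both, say $g$. The Euler
characteristic of the interior is the number of minima with the interior
above them minus the number of such maxima. This gives $(k_c-g)-g=1$.
\end{proof}

Let $k(\ga)$ be the total number of merges of $\ga$, and let
$\kappa=k(\ga)-k(\ga^0)-\sum_ck_c$. Set
\[
w(\La)=\ve^{-\kappa/2}\prod_c t_c(\La)^{-(k_c+1)/2},\qquad
\om_\ga=\sum_\La w(\La)\,\xi_\La,
\]
summed over the patterns of content $\ga$. The factors of \eqref{euler}
correspond to the merges, and each equals $2t_e$ for an edge $e$ entering
the merge. Hence Lemma~\ref{lem:form} gives
\begin{equation}\label{perfect}
\langle f\om_\ga,g\,\om_\ga\rangle=\sum_\La (Ufg)(\La)\prod_ct_c(\La)^{-1},
\qquad f,g\in\Ac'_\ga,
\end{equation}
with a unit $U\in\Ac'_\ga$. Up to a power of $2$, this is the coefficient of
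$\prod_ct_c$ in $Ufg$. So the form \eqref{perfect} takes values in $R'$ and
remains nondegenerate at $\ve=0$.

Suppose that $\La$ and $\La'=\La\pm\de_{r\al}$ are patterns, of contents
$\ga$ and $\ga'$, and let $X$ be $B_r(u)$ or $C_r(u)$ according to the sign.
Write $\{\La_{r\al},\La'_{r\al}\}=\{a-1,a\}$ and $t=\ve_\al$. The path of
$\al$ is moved across the hexagon containing $[r,a-1]$ and $[r,a]$. Each
edge of this hexagon is simple for exactly one of $\ga$ and $\ga'$. Call a
curve of $\ga$ or $\ga'$ {\it active\/} if it contains one of these edges.
Let $j$ and $j'$ be the numbers of active loops of $\ga$ and $\ga'$. Let
$2q$ be the number of {\it legs\/}, that is, of simple edges outside the
hexagon with a vertex on it. Put
\[
\nu=(q-1+j'-j)/2 .
\]
All differences in \eqref{gt} which occur in $X_{\La'\La}$ and vanish at
$\ve=0$ are equal to $-2t$. Collecting them, we write
$X_{\La'\La}=(-2t)^m\rho$, where $m\in\{-1,0,1\}$.

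\begin{lemma}\label{lem:hex}
We have $t^m\,w(\La)/w(\La')=\pm\ve^{\nu}$. If there are no active arcs, then
$\nu\ge j'-1$. Otherwise $\nu\ge j'$, and equality implies that the arcs of
$\ga$ and $\ga'$ join the ends in the same pairs.
\end{lemma}

\begin{proof}
Let $m'$ be the exponent $m$ for the opposite move. Comparing the orders in
$\ve$ in the adjointness relation, we get $m+k(\ga')=m'+k(\ga)$. The degree
of $t^mw(\La)/w(\La')$ is therefore $(m+m'+j'-j)/2$, and we must show that
$m+m'=q-1$.

Consider the paths of the other column in the coset, if there is one. Mark
the edges $v^-\to v^+$ which they do not use and the remaining edges which
they use. Every vertex lies on exactly one marked edge, and the legs are
the marked edges outside the hexagon with a vertex on it. So the hexagon
has $3-q$ marked edges. If $z$ is the indicator function of the marked
edges, with $z[0,a]=0$, then by \eqref{gt}
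\[
m+m'=z[r-1,a]+z[r+1,a-1]-z[r,a]-z[r,a-1].
\]
The first two terms equal $1$ minus the number of marked hexagon edges at
$v^-_{ra}$ and at $v^+_{r+1,a-1}$, respectively. This accounts for all six
edges, so $m+m'=2-(3-q)$, as required.

Outside the hexagon the curves of $\ga$ and $\ga'$ coincide. Call a piece of
a curve outside the hexagon a {\it string\/} if it joins two legs, and let
$q'\le q$ be the number of strings. Each of $\ga,\ga'$ has $q-q'$ active
arcs. Form the graph with one vertex for each active loop of $\ga$ or
$\ga'$, and with one more vertex representing all active arcs if $q'<q$.
For each string, join the curves of $\ga$ and $\ga'$ which contain it. Two
consecutive edges of the hexagon either lie on one curve or are separated
by a leg common to their two curves. Hence the graph is connected. This
gives $j+j'\le q+1$ if $q'=q$, and $j+j'\le q'\le q-1$ otherwise, which are
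the stated bounds on $\nu$. In the second case equality forces $q'=q-1$.
Then each content has a single active arc, and the two arcs have the same
ends.
\end{proof}

If $\nu$ is an integer, define the sign $s$ by
$t^mw(\La)/w(\La')=s\,t^\nu$. Let $t_1,\dots,t_{j'}$ be the variables of the
active loops of $\ga'$, with their signs adjusted so that they equal $t$ at
$\La'$. Similarly, express $t_e$ as $\pm t$, according to its value at
$\La$, for all edges $e$ on the active curves of $\ga$.

We regard $\rho$ as a power series in $\ve$, $t$ and the variables of the
inactive loops, with coefficients in $\CC[u]$. Namely, the value of $y$ on a
simple edge $e=[k,b]$ is $b+t_e$. The two values on a double edge are
$b\pm\ve$, except that we write them as $b\pm t$ if one of them is
$y_{r\al}$. For $f\in\Ac_\ga$, substitute $\pm t$ for the variables of the
active loops, set $\ve=0$ and $t^2=t_c^2=0$, and write
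\[
f\rho=g_0+g_1t,
\]
where $g_0$ and $g_1$ involve only $u$ and the inactive loops.

\begin{thm}\label{thm:two}
The representation $L(l)$ is the direct sum of the spaces $\Ac_\ga$ over the
principal contents. Thus the square-free monomials in the $t_c$ form a
basis, which is in bijection with the interlacing patterns of principal
content. On $\Ac_\ga$, the polynomial $A_r(u)$ acts as multiplication by
\[
\prod_{\al\in\pi_r}\big(u+\La_{r\al}+t_{[r,\La_{r\al}]}\big),
\]
where $t_e=0$ for edges not on loops. For $X,\ga,\ga'$ as above, the
component of $Xf$ in $\Ac_{\ga'}$ is $s\,(-2)^m$ times
\begin{align*}
&2g_1&&\text{if no arc is active and $j'=0$,}\\
&(g_0+g_1t_1)\,t_1^{\nu-j'+1}\prod_{b=2}^{j'}\frac{t_1+t_b}{2}
&&\text{if no arc is active and $j'\ge1$,}\\
&g_0\prod_{b=1}^{j'}\frac{t_b}{2}
&&\text{if some arc is active and $\nu=j'$.}
\end{align*}
All other components of $B_r(u)$ and $C_r(u)$ are zero.
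\end{thm}

\begin{proof}
We first show that $\bigoplus_\ga\Ac'_\ga\,\om_\ga\subset\Vc'$, summed over
all contents, is stable under the generators. This is clear for $A_r(u)$.
Two patterns of contents $\ga$ and $\ga'$ differ in one entry exactly when
their signs agree outside the hexagon. On an edge of the hexagon we then
have $t_e=t$ if its two multiplicities are $0,1$, and $t_e=-t$ if they are
$1,2$. Such pairs are therefore parameterized by $t$ and the signs of the
inactive loops. If some arc is active, then $t$ is fixed. Otherwise both
values of $t$ occur, and the arcs of $\ga$ and $\ga'$ coincide. In that case
$t^mw(\La)/w(\La')$ is the same monomial $s\,t^\nu$ for all pairs.

Let $f\in\Ac'_\ga$ and write $f\rho=g(t)=g_0+g_1t$ over $R'$, using
$t^2=\ve^2$. The $\ga'$-component of $X(f\om_\ga)$ is $(-2)^mf'\om_{\ga'}$,
where $f'(\La')$ is the sum of the values $g(t)\,t^mw(\La)/w(\La')$ over the
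pairs containing $\La'$. If no arc is active and $j'=0$, then the hexagon is
a loop of $\ga$. So $\nu=-1$, and summation over $t=\pm\ve$ gives
$f'=2s\,g_1$. If no arc is active and $j'\ge1$, then $f'$ equals
$s\,g(t_1)\,t_1^\nu$ where $t_1=\dots=t_{j'}$, and vanishes elsewhere.
This is $s$ times the second expression in the theorem. If some arc is
active, we find in the same way that
\[
f'=\pm\,\ve^{\nu-j'}g(t)\prod_{b=1}^{j'}\frac{t+t_b}{2},
\]
where $t=\pm\ve$ is a constant, and the sign in front is $s$ if $\nu=j'$.
In all cases $f'\in\Ac'_{\ga'}[u]$ by Lemma~\ref{lem:hex}.

Setting $\ve=0$, we obtain a representation on $\bigoplus_\ga\Ac_\ga$ given
by the stated formulas. By the last part of Lemma~\ref{lem:hex}, the sum
$V$ over the principal contents is a submodule. It contains the highest
vector $\om_{\ga^0}$ of weight $l$, and \eqref{perfect} gives a
nondegenerate form on $V$ for which $B_r(u)$ is adjoint to $C_r(u)$.

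Any irreducible submodule of $V$ is isomorphic to some $L(\mu)$ with $\mu$
dominant, and the content $\ga$ of its highest vector is principal.
Corresponding rows of $\mu$ and $l$ have equally many entries in each coset.
After permuting columns of equal height, we may thus assume that
corresponding columns lie in the same coset. The highest pattern for $\mu$
gives a choice of signs on the curves of $\ga$. It is obtained from a choice
for $l$ by reversing the signs on some curves. Reverse the signs on those
arcs of $\ga^0$ which have the same ends as the reversed arcs of $\ga$.
We get a pattern with the top row $\mu$ and the content $\ga^0$. So the sum
of all entries of $\ga^0$ is at most that of $\ga$, which forces
$\ga=\ga^0$.

Hence every nonzero submodule of $V$ contains $\om_{\ga^0}$. The orthogonal
complement of the submodule generated by $\om_{\ga^0}$ does not contain this
vector, and so it is zero. Thus $V$ is irreducible and $V\cong L(l)$.
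\end{proof}

Note that Theorem~\ref{thm:two} covers all finite-dimensional irreducible
representations for pyramids with two columns, in particular those of the
Yangian of level two for any $\gl_n$. Under the generality condition there
are no loops, all contents are principal, and the formulas reduce to
\eqref{gt}.

\section{Complexity of the matrix elements}\label{sec:hard}

By a {\it layered graph\/} we mean a finite simple graph $\Gc$ drawn in the
plane without crossings, whose vertices lie on a sequence of vertical lines
(the layers) and whose edges are segments joining consecutive lines.
Suppose that the vertices carry weights $d_v\in\{1,2\}$, with $d_v=1$
whenever $v$ has a neighbour on its right. Set
\[
\Ac=\CC[\,t_v\mid v\in\Gc\,]/(t_v^{d_v+1}),\qquad
Q=\prod_{\text{edges }vw}(t_v+t_w).
\]

\begin{thm}\label{thm:graph}
From these data one can construct, in polynomial time, a rectangular
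pyramid, a dominant weight $l$ and a content $\ga$, all with integer entries
of polynomial size, such that $L(l)_\ga\cong Q\Ac$. To each vertex $v$
corresponds an entry $a_v$ occurring once in row $n-1$ of $\ga$. The
operator $A_{n-1}(-a_v)$ acts on $Q\Ac$ as multiplication by $t_v$ times a
polynomial with the constant term $c_v=\prod_b(b-a_v)\ne0$, where $b$ runs
over the other entries of that row.
\end{thm}

\begin{proof}
List the vertices as $v_1,\dots,v_m$, layer by layer from left to right,
going alternately up and down along the layers. Place the symbols
$v_1^-,v_1^+,\dots,v_m^-,v_m^+$ in the positions $1,\dots,2m$. We define a
sequence of {\it events}. Each involves two adjacent symbols, which either
{\it cross\/} (exchange their positions) or {\it touch\/} (keep them).

For a layer listed as $w_1,\dots,w_k$, use the least number of crossings to
pass successively through the arrangements
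\[
w_1^-\dots w_k^-\,w_1^+\dots w_k^+,\qquad
w_k^-\dots w_1^-\,w_k^+\dots w_1^+,\qquad
w_k^-w_k^+\dots w_1^-w_1^+ .
\]
Any two symbols of different vertices in the layer then cross exactly once.
In the middle stage, move $w_2^-,\dots,w_k^-$ to the front one after
another, and move $w_{k-1}^+,\dots,w_1^+$ to the back one after another.
At the border between two consecutive layers, the vertices of both layers
thus appear in the same vertical order. The edges between these layers do
not cross. So we can interleave the two reversals at this border in such a
way that $v^+$ and $w^-$ are adjacent at some moment, for every edge $vw$
with $v$ on the left. At that moment we let them touch. Let $T$ be the total
number of events, and put $n=m+2T+1$.

Take $n$ rows and $\sum(d_v+1)$ columns. To the vertex $v_j$ assign
$d_{v_j}+1$ bricks in row $m+1-j$, so that each column contains exactly one
assigned brick. The other bricks are called {\it inert}. An inert brick in
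row $i$ gets the constant entries $4m+2n-i$ if $i$ is less than the row
number of the assigned brick in its column, and $-i$ otherwise.

Choose one brick $\al_v$ of each vertex $v$. Attach it to the symbol $v^-$,
and attach the other $d_v$ bricks to $v^+$. Let the $k$-th event take place
between the rows $m+2k-2$ and $m+2k-1$. For $r<n$, a brick whose symbol is
in position $s$ gets the entry $2s+r$, with one exception: if the $k$-th
event involves the positions $s$ and $s+1$, then in row $r=m+2k-1$ the entry
for position $s$ is $2s+r+1$. In row $n$, the bricks in the final positions
$2j-1$ and $2j$ get the entry $4j+n-1$. This defines a pattern $\La$. The
entries of the assigned bricks lie strictly between $0$ and $4m+n$, so its
top row $l$ is dominant. Neither $l$ nor the content $\ga$ depends on the
choice of the $\al_v$.

Apart from pairs with identical entries, bricks meet only in the following
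ways. An inert brick can meet another brick only at the first level where
both are present. Bricks of different vertices meet only at an event
involving their symbols, and so at most once. The bricks of $v^-$ and $v^+$
meet twice, at their first level and at level $n$. Hence a switch can only
change the choice of some $\al_v$. By Lemma~\ref{lem:switch}, our patterns
exhaust $P_\ga$.

Put $t_v=\ve_{\al_v}$, $\varphi_v(z)=\prod_\al(z-\ve_\al)$ and
$\sigma_v=\sum_\al\ve_\al$, where $\al$ runs over the bricks of $v$. Then
$\Oc_\ga=R[t_v]/(\varphi_v(t_v))$. The sum
\[
\tau(f)=\sum_{\La\in P_\ga}f(\La)\prod_v\varphi_v'(t_v)^{-1}
\]
is the coefficient of $\prod t_v^{d_v}$ in the monomial basis of $\Oc_\ga$,
and the pairing $\tau(fg)$ is perfect. Therefore $\Mc_\ga$ is the free
$\Oc_\ga$-module generated by
$\om=\sum_\La\prod_v\varphi'_v(t_v)^{-1}\xi_\La$.

Each factor of $E(\La)$ comes from a meeting of two bricks. The factors
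involving an inert brick are the same as in $E(\La^0)$. The crossings give
one factor $\ve_\be-\ve_\al$ for each pair of assigned bricks with
$i(\al)<i(\be)$ and $l_\al\le l_\be$, and these are the remaining factors of
$E(\La^0)$. The meetings at level $n$ and the touches then leave
\[
N(\La)=\prod_v\varphi'_v(t_v)\cdot\wt Q,\qquad
\wt Q=\prod_{vw}(\sigma_v-t_v-t_w),
\]
where $v$ is the left end of the edge. So the diagonal form with the values
$N(\La)$ takes the value $\tau(fg\wt Q)$ on $f\om$ and $g\om$. Modulo $\mm$
we have $\wt Q=\pm Q$, and the radical of this form is the annihilator of
$Q$ in $\Ac$. Lemma~\ref{lem:gram} now gives $L(l)_\ga\cong Q\Ac$. The last
statement follows from \eqref{gt}, with $a_v$ the entry of $v^-$ in row
$n-1$.
\end{proof}

We will use the theorem of Guo and Williams~\cite[Theorem~3.7]{gw:cp} that
counting the Eulerian orientations of planar $4$-regular graphs is
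$\#\mathrm P$-hard.

\begin{cor}\label{cor:hard}
The following problem is $\#\mathrm P$-hard under polynomial time Turing
reductions. The input, written in unary, is a rectangular pyramid, a
dominant weight $l$ with integer entries, and a content $\ga$ with
$\dim L(l)_\ga=2$. The output is the matrix of $A_{n-1}(u)$ in an arbitrary
basis of $L(l)_\ga$ in which it has rational coefficients.
\end{cor}

\begin{proof}
Let $Z(\Gc,d)$ be the number of orientations of $\Gc$ with the in-degrees
$d_v$. Draw a given planar $4$-regular graph with polygonal edges having no
vertical segments, so that all four edges reach each vertex from the left.
Take the vertical lines through all vertices and bends, and one more line
between any two consecutive ones, and subdivide the edges where they meet
these lines. This can be done in polynomial time and gives a layered graph
$\Gc$. Put $d_v=2$ at the old vertices and $d_v=1$ at the new ones. Then
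$Z(\Gc,d)$ is the number of Eulerian orientations of the given graph, and it
is positive.

We calculate it recursively, keeping $Z(\Gc,d)>0$. A vertex of weight $0$
can be deleted if we lower the weights of its neighbours by $1$. So suppose
that all weights are positive, and choose an edge $e=vw$. Then
$Z(\Gc,d)=Z_v+Z_w$, where $Z_x=Z(\Gc-e,d-\de_x)$ and $-\de_x$ lowers $d_x$
by $1$. Apply Theorem~\ref{thm:graph} to $\Gc-e$ with the weights $d$. The
degree of $Q$ is $\sum d_x-1$, and
\[
t_x\,Q=Z_x\prod_y t_y^{d_y}
\]
for every vertex $x$. Hence $Q\Ac$ is two-dimensional, and the operators
$c_v^{-1}A_{n-1}(-a_v)$ and $c_w^{-1}A_{n-1}(-a_w)$ are $Z_v$ and $Z_w$
times the same nonzero operator. Their matrices in any basis determine the
ratio $Z_v:Z_w$. If, say, $Z_v\ne0$, then we know $Z(\Gc,d)/Z_v$, and it
remains to find $Z_v$, which involves one edge fewer. The recursion ends at
the empty graph, where $Z=1$.
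\end{proof}

Note that bases with rational matrices exist by Theorem~\ref{thm:action}.
By Corollary~\ref{cor:hard}, no choice of bases in the spaces $L(l)_\ga$ can
turn the sums of that theorem into formulas computable in polynomial time,
such as the products in \eqref{gt}, unless $\mathrm{FP}=\#\mathrm P$.

\end{document}
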